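\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[Positive solutions of arbitrary mass]{Positive solutions of arbitrary mass for nonlinear Schr\"odinger equations on closed manifolds and bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of $\Delta_g u+Vu+\lambda u=u^{p-1}$ with prescribed mass $\int u^2=m$, in the range of exponents where the energy can be unbounded from below. On any closed manifold of dimension $N\ge2$, and on any bounded domain with a cavity in dimension $N\geq 3$, we find infinitely many of them for every $m>0$ and every $p\in(2+4/N,2^*)$. On planar domains which are not simply connected the same holds for $p\in(4,6)$. For $p=2+4/N$ we obtain a solution whenever $m$ is not a multiple of the mass of the Euclidean ground state. The proof combines a minmax scheme on barycenters of unbounded order with compactness and quantization results.
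\end{abstract}
\maketitle

\section*{Introduction}
Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $N\ge2$, with possibly empty boundary, for instance the closure of a smooth bounded domain of $\R^N$. Let $V\in C^\infty(M)$ and $2<p<2^*$, where $2^*=\frac{2N}{N-2}$ ($2^*=\infty$ if $N=2$). We look for positive critical points of
$$E(u)=\frac12\int_M\left(|\nabla u|^2+Vu^2\right)dv_g-\frac1p\int_M|u|^p\,dv_g$$
among the functions of $H:=H^1_0(M)$ with a given mass $m>0$. They solve
\begin{gather}
\Delta_gu+Vu+\lambda u=u^{p-1}\,,\quad u>0\text{ in }M\setminus\partial M\,,\quad u=0\text{ on }\partial M\,,\label{Eq}\\
\int_Mu^2\,dv_g=m\,,\label{Mass}
\end{gather}
where $\Delta_g=-\mathrm{div}_g\nabla$ and the frequency $\lambda\in\R$ is an unknown. Let $Q$ be the positive radial $H^1$ solution of $\Delta Q+Q=Q^{p-1}$ in $\R^N$, and set
$$m_*=\int_{\R^N}Q^2dx\,,\qquad p_c=2+\frac4N\,,\qquad\theta=\frac N2-\frac2{p-2}\,.$$
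The solution $\lambda^{1/(p-2)}Q(\sqrt\lambda\,\cdot)$ of frequency $\lambda$ has mass $m_*\lambda^{-\theta}$. We have $\theta=0$ for $p=p_c$, and $\theta\in(0,1)$ for $p\in(p_c,2^*)$.

If $p<p_c$, or if $p=p_c$ and $m<m_*$, a solution is found by minimization. For $p>p_c$, or $p=p_c$ and $m>m_*$, the constrained energy has no lower bound, and large masses are a real obstacle. On a ball with $V=0$, Noris, Tavares and Verzini \cite{NTV} proved that \eqref{Eq}-\eqref{Mass} is solvable only for $m$ in a bounded interval. On general domains, Pierotti and Verzini \cite{PV} proved that a bound on the Morse index implies a bound on the mass. Accordingly, the positive solutions obtained as local minima or mountain passes \cite{PV,BQZ} have small mass relative to the domain. Solutions with a fixed number of peaks \cite{DY,PPVV} have small mass if $p>p_c$, and mass close to a multiple of $m_*$ if $p=p_c$. Large masses are available in special cases, such as radial solutions on annuli, or constants on closed manifolds when $V$ is constant. These works leave open \emph{whether positive solutions of large prescribed mass exist when there is no symmetry}, and we know of no later answer.

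The corresponding question for the Moser-Trudinger functional, where the Dirichlet energy is prescribed, was solved on closed surfaces by De Marchis, Malchiodi, Martinazzi and Thizy \cite{DMMT}. On planar domains its answer depends on the topology \cite{MMT,HWZ}. We adapt the strategy of \cite{DMMT} to \eqref{Eq}-\eqref{Mass}, under the following assumption, in which $1\le d\le N$.

\begin{itemize}
\item[$(T_d)$] There are a closed $d$-dimensional manifold $Y$ and smooth maps $\iota:Y\to M\setminus\partial M$ and $\pi:M\to S^d$ such that $\pi\circ\iota$ has odd degree.
\end{itemize}

\begin{thm}\label{Main1}
Assume $(T_d)$ and $p_c<p<2^*$. If $d=1$, assume also $p<2+\frac4{N-1}$. Then, for every $m>0$, problem \eqref{Eq}-\eqref{Mass} has infinitely many solutions. More precisely, for every large integer $k$ it has a solution $u_k$, and
\begin{equation}\label{Levels}
E(u_k)=A\,(k+o(1))^{1/\theta}\ \text{ as }k\to\infty\,,\qquad A:=\frac{\theta\, m}{2(1-\theta)}\left(\frac{m_*}m\right)^{1/\theta}.
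\end{equation}
\end{thm}

The number $Ak^{1/\theta}$ is the total energy of $k$ Euclidean ground states of mass $m/k$.

\begin{thm}\label{Main2}
Assume $(T_d)$ for some $d$, and let $p=p_c$. For every $m\in(0,\infty)\setminus m_*\N$, the set of solutions of \eqref{Eq}-\eqref{Mass} is nonempty and compact in $C^2(M)$.
\end{thm}

\begin{cor}\label{Cor}
For any $V$ and any $m>0$, problem \eqref{Eq}-\eqref{Mass} has infinitely many solutions in each of the following cases:
\begin{itemize}
\item[(a)] $M$ is closed and $p_c<p<2^*$;
\item[(b)] $M=\overline\Omega\subset\R^N$, $N\ge3$, $\R^N\setminus\overline\Omega$ is disconnected and $p_c<p<2^*$;
\item[(c)] the first Betti number of $M$ is positive and $p_c<p<2+\frac4{N-1}$.
\end{itemize}
On the same manifolds it has a solution for $p=p_c$ and $m\notin m_*\N$.
\end{cor}

Cases (b) and (c) include all smooth non-contractible bounded domains of $\R^2$ and $\R^3$. The example of the ball shows that the topological assumption cannot simply be dropped.

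We now describe the proofs. From \cite{DMMT} we take the overall plan: a minmax over a cone of barycenters, as in \cite{BC,DM}, is performed for a modified functional with better compactness, and the modification is then removed through a blow-up analysis of \emph{exact} solutions. Here the modified functional is a truncation, in the variable $\lambda$, of the Lagrangian used by Hirata and Tanaka \cite{HT}. For $p=p_c$, the truncation is removed by a quantization result in which $m_*$ plays the part of $4\pi$ in \cite{DMMT}. For $p>p_c$ we use a bound on the Morse index, as in \cite{EP,PV,CJS}.

The main new difficulty comes from $p>p_c$. A peak then carries little mass, so we need $k\sim\lambda^\theta$ peaks, and $k$ diverges with $\lambda$. Two problems follow. First, the linking rests on the difference between $k$ and $k+1$ peaks, so the relative error on each peak has to be $o(1/k)$. This is achieved by Lemma \ref{LemConc}, a version of Lions' lemma \cite{Li} with the sharp constant and a quantitative remainder. Second, the balls in which the peaks are localized may form long chains, so the usual projection onto barycenters is not available. We replace it by a system of local moments (Lemma \ref{LemMom}), which tolerates any $k\ll\lambda^{d/2}$ up to an arbitrarily small power. Moment conditions were used for a related purpose in \cite{BM}.

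\begin{rem}
Two cases are not settled here. The first is $p=p_c$ with $m\in m_*\N$: we have no analogue of the one-sided energy expansion which handles the levels $4\pi\N$ in \cite{DMMT}. The second is $p\ge2+\frac4{N-1}$ when only $(T_1)$ holds. This exponent is the mass-critical one for solutions concentrating along a curve.
\end{rem}

\section*{Preliminaries}
From now on $p_c\le p<2^*$ and $(T_d)$ holds. In both theorems the assumptions amount to $0\le\theta<\min\{1,d/2\}$. We view $M$ as a subset of a closed $N$-manifold $\hat M$, in which distances and balls are taken. Functions of $H$ are extended by zero, and $\pi$ is extended smoothly to a compact neighbourhood $M'$ of $M$. Integrals are taken with respect to $dv_g$, unless otherwise stated.

Adding a constant to $V$ shifts $\lambda$ and the constrained energy by constants, which affects neither theorem because $1/\theta>1$. So we assume that the first eigenvalue of $\Delta_g+V$ on $H$ is $0$, with eigenfunction $\phi_1>0$. For $\lambda>0$ we set
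$$\|u\|_\lambda^2=\int\left(|\nabla u|^2+(V+\lambda)u^2\right)\ge\lambda\int u^2\,,\qquad S_\lambda(u)=\frac12\|u\|_\lambda^2-\frac1p\int u_+^p\,.$$
The norm $\|\cdot\|_\lambda$ is equivalent to that of $H$. By elliptic regularity and the maximum principle, the nonzero critical points of $S_\lambda$ are the solutions of \eqref{Eq}. With $\kappa=\frac12-\frac1p$, the Pohozaev identity for $Q$ gives
\begin{equation}\label{Defe}
b_\lambda:=\lambda^{1-\theta}\int_{\R^N}Q^pdx\,,\qquad e(\lambda):=\kappa b_\lambda=\frac{m_*\lambda^{1-\theta}}{2(1-\theta)}\,.
\end{equation}
Thus $e(\lambda)$ is the action of one Euclidean peak. We recall that $Q$ and $\nabla Q$ decay exponentially, and that the translates of $Q$ are the only positive $H^1$ solutions of its equation \cite{GNN,Kw}. In particular $Q$ minimizes $\|\psi\|^2_{H^1}/\|\psi\|_p^2$ on $\R^N$.

\begin{lem}\label{LemSup}
Every solution of \eqref{Eq} has $\lambda>0$ and $\|u\|_\infty^{p-2}\le C(1+\lambda)$. Given $m>0$, there is $\eta>0$ such that $\int u^2<m$ whenever $\lambda\le2\eta$.
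\end{lem}

\begin{proof}
Testing with $\phi_1$ gives $\int u^{p-1}\phi_1=\lambda\int u\phi_1$, so $\lambda>0$. If the upper bound failed, rescaling at a maximum point would give a bounded positive solution of $\Delta w=w^{p-1}$ in $\R^N$, or in a half-space with zero boundary values. This is impossible for $p<2^*$ by Gidas and Spruck \cite{GS}. As $\lambda\to0$, the solutions are therefore bounded, and they tend to $0$ in measure by the first identity. Hence their mass tends to $0$.
\end{proof}

We shall use the following minmax theorem with Morse index information, see Lazer and Solimini \cite{LS} and Ghoussoub \cite[Chapter 10]{Gh}.

\begin{thm}\label{ThmLS}
Let $\LL$ be a $C^2$ functional on a Hilbert space $X$, satisfying the Palais-Smale condition, whose Hessian is Fredholm at critical points. Let $D_0\subset D\subset\R^{q}$ be compact sets and $\gamma_0\in C(D,X)$. If
$$c:=\inf\left\{\max_D\LL\circ\gamma\ :\ \gamma\in C(D,X),\ \gamma=\gamma_0\text{ on }D_0\right\}>\max_{D_0}\LL\circ\gamma_0\,,$$
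then $\LL$ has a critical point at level $c$ with Morse index at most $q$.
\end{thm}

\section{Variational part}
Fix $\theta'>\theta$ and $\varepsilon>0$ such that $\theta'<(1-2\varepsilon)\min\{1,d/2\}$, and set
$$h=\lambda^{-1/2}\,,\qquad L=\lambda^\varepsilon\,,\qquad\varrho=Lh\,.$$
We call a pair $(k,\lambda)$, with $k\ge0$ an integer, \emph{admissible} if $k\le\lambda^{\theta'}$ and $\lambda\ge\lambda_0$. Here $\lambda_0$ is a large constant, which will be increased finitely many times. In this section $C$ does not depend on $(k,\lambda)$, and $o(1)$ tends to $0$ as $\lambda\to\infty$, uniformly over admissible pairs. By the choice of the exponents,
\begin{equation}\label{Scales}
(k+1)\varrho^2=o(1)\,,\qquad(k+1)\varrho^d=o(1)\,.
\end{equation}
On a ball of radius $\varrho$ the metric is Euclidean up to a factor $1+O(\varrho^2)$ in normal coordinates, and $|V|/\lambda=O(\varrho^2)$. The extremality of $Q$ then gives
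\begin{equation}\label{Sob}
\|\psi\|_p^2\le(1+C\varrho^2)\,b_\lambda^{\frac2p-1}\|\psi\|_\lambda^2\quad\text{for all }\psi\in H\text{ supported in some }\overline{B_\varrho(x)}\,.
\end{equation}

Our first lemma says that a function on or beyond the Nehari manifold contains almost a full peak in a single small ball. Its proof uses exponential weights in the manner of Agmon \cite{Ag}.

\begin{lem}\label{LemConc}
There is $C_0$ such that, if $\lambda\ge\lambda_0$ and $u\in H\setminus\{0\}$ satisfies $\|u\|_\lambda^2\le\int u_+^p$, then for some $x\in\hat M$
$$\int_{B_\varrho(x)}u_+^p>\beta_\lambda:=(1-C_0\varrho^2)\,b_\lambda\,.$$
\end{lem}

\begin{proof}
Since $p<2^*$, the form $\varphi\mapsto\|\varphi\|_\lambda^2-\int u_+^{p-2}\varphi^2$ has a lowest eigenvalue. This eigenvalue is nonpositive, as we see by taking $\varphi=u$. Let $\varphi$ be a corresponding eigenfunction, and let $x$ maximize $\int_{B_h(x)}\varphi^2$, with maximum $a>0$. By a covering argument,
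\begin{equation}\label{Cover}
\int_{B_\varrho(x)}\varphi^2\le CL^Na\,.
\end{equation}
Let $\chi$ be a Lipschitz function vanishing outside a set $U\subset B_\varrho(x)$. Testing the eigenvalue equation with $\chi^2\varphi$, and using H\"older's inequality and \eqref{Sob}, we get
\begin{equation}\label{Test}
\|\chi\varphi\|_\lambda^2\le(1+C\varrho^2)\left(\frac1{b_\lambda}\int_Uu_+^p\right)^{1-\frac2p}\|\chi\varphi\|_\lambda^2+\int\varphi^2|\nabla\chi|^2\,.
\end{equation}

We may assume that $\int_{B_\varrho(x)}u_+^p\le b_\lambda$. Fix an integer $n_0$ with $n_0^{1-2/p}\ge8$, and divide $[\varrho/2,\varrho]$ into $n_0$ equal intervals. Write $r=d_g(x,\cdot)$. For one of these intervals $[r_1,r_2]$, the annulus $U=\{r_1<r<r_2\}$ satisfies $\int_Uu_+^p\le b_\lambda/n_0$. Take
$$\chi=\exp\left(\frac{\min\{r-r_1,r_2-r\}_+}{4h}\right)-1\,,$$
so that $|\nabla\chi|^2\le\frac\lambda8(\chi^2+1)$ in $U$. The coefficient of $\|\chi\varphi\|_\lambda^2$ on the right of \eqref{Test} is at most $\frac14$, whence
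$$\frac34\lambda\int\chi^2\varphi^2\le\frac34\|\chi\varphi\|_\lambda^2\le\frac\lambda8\int\chi^2\varphi^2+\frac\lambda8\int_U\varphi^2\,.$$
By \eqref{Cover}, $\int\chi^2\varphi^2\le CL^Na$. Let $r_0=(r_1+r_2)/2$. On $\{r_0\le r\le r_0+h\}$ we have $\chi\ge e^{cL}$ for some fixed $c>0$. As $L$ is a positive power of $\lambda$, it follows for $\lambda\geq\lambda_0$ that
$$\int_{\{r_0\le r\le r_0+h\}}\varphi^2\le CL^Ne^{-2cL}a\le\varrho^2a\,.$$

We now use \eqref{Test} again, with $U=B_\varrho(x)$ and with $\chi$ equal to $1$ for $r\le r_0$, equal to $0$ for $r\ge r_0+h$, and affine in $r$ in between. Since $r_0\ge h$, the last term is at most $\lambda\varrho^2a\le\varrho^2\|\chi\varphi\|_\lambda^2$. Dividing by $\|\chi\varphi\|^2_\lambda>0$, we obtain
$$1-\varrho^2\le(1+C\varrho^2)\Big(b_\lambda^{-1}\int_{B_\varrho(x)}u_+^p\Big)^{1-\frac2p}\,,$$
and the lemma follows.
\end{proof}

To each $u\in H$ we attach the measure on $M'$
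$$\mu_{\lambda,u}=\left(\int_{B_\varrho(x)}u_+^p-\beta_\lambda\right)_+dv_g(x)\,,$$
which depends continuously on $(\lambda,u)$. We also set
$$\mathcal N_\lambda(u)=\|u\|_\lambda^{-2}\int u_+^p-1\,,\qquad\mathcal N_\lambda(0)=-1\,.$$
This function is continuous because $p>2$. Lemma \ref{LemConc} reads
\begin{equation}\label{Nonzero}
\mathcal N_\lambda(u)\ge0\quad\Longrightarrow\quad\mu_{\lambda,u}\neq0\,.
\end{equation}

Next we construct a linear map which does not vanish on measures carried by $k$ small balls. By $(T_d)$ and Sard's theorem, there is a small closed disk $\mathbb D\subset S^d$ above which $\pi\circ\iota$ is a covering with an odd number of sheets. We identify $\mathbb D$ with the closed unit ball of $\R^d$. Since $\pi\circ\iota$ is onto, we can fix $y_0\in Y$ with $\pi(\iota(y_0))\notin\mathbb D$.

Let $R=c\,(k+1)^{-1/d}$, with $c>0$ small and fixed. Choose points $z_1,\dots,z_k$ such that the balls $B(z_j,4R)$ are disjoint and contained in $B(0,1/2)\subset\mathbb D$. Choose smooth functions $\zeta_j:S^d\to[0,1]$, equal to $1$ on $B(z_j,R)$ and supported in $B(z_j,2R)$. For a finite nonnegative measure $\mu$ on $M'$ of total mass $|\mu|$, define $\Theta(\mu)\in\R^{k(d+1)}$ by
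$$\Theta(\mu)=\left(\int(\zeta_j\circ\pi)\,(\pi-z_j)\,d\mu\ ,\ \int\zeta_j\circ\pi\,d\mu-\frac{|\mu|}{2k}\right)_{1\le j\le k}.$$
If $k=0$, the map $\Theta$ has no components.

\begin{lem}\label{LemMom}
Let $(k,\lambda)$ be admissible. If $\mu$ is carried by $k$ balls of radius $2\varrho$ and $\Theta(\mu)=0$, then $\mu=0$.
\end{lem}

\begin{proof}
Assume that $k\ge1$ and $\mu\ne0$. Let $P_1,\dots,P_k$ be the images of these balls under $\pi$. Their diameters are $O(\varrho)=o(R)$ by \eqref{Scales}, so none of them meets the supports of two different $\zeta_j$'s. Each support meets one of them, because $\int\zeta_j\circ\pi\,d\mu>0$. After renumbering, $P_j$ is therefore the only one which meets the support of $\zeta_j$.

The vanishing of the first moment puts $z_j$ in the closed convex hull of $P_j$. Hence $P_j\subset B(z_j,R)$, where $\zeta_j=1$. We conclude that
$$|\mu|=\sum_j\int\zeta_j\circ\pi\,d\mu=\frac{|\mu|}2\,,$$
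a contradiction.
\end{proof}

We turn to the test functions. For $y\in Y$ let
$$U_y=\lambda^{\frac1{p-2}}\left(Q\big(\sqrt\lambda\,d_g(\iota(y),\cdot)\big)-Q(L)\right)_+\,.$$
This function belongs to $H$, is supported in $\overline{B_\varrho(\iota(y))}$, and depends continuously on $(\lambda,y)$. By the exponential decay of $Q$,
\begin{equation}\label{Bubble}
\|U_y\|_\lambda^2=(1+O(\varrho^2))\,b_\lambda\,,\qquad\int U_y^p=(1+O(\varrho^2))\,b_\lambda\,.
\end{equation}
Set $T=(k+1)(4p)^{2/(p-2)}>1$ and
\begin{gather*}
K=\Big\{(\sigma,t_0)\ :\ \sigma=\sum_{i=1}^kt_i\delta_{y_i}\,,\ y_i\in Y\,,\ t_0,\dots,t_k\ge0\,,\ |\sigma|+t_0\le T\Big\}\,,\\
\partial K=\{t_0=0\}\cup\{|\sigma|+t_0=T\}\,.
\end{gather*}
With the weak topology on $\sigma$, $K$ is a compact metric space of dimension $n:=k(d+1)+1$. Define $\Phi_\lambda:K\to H$ and $F_\lambda:H\to\R^n$ by
$$\Phi_\lambda(\sigma,t_0)=\Big(\sum_{i=0}^kt_iU_{y_i}^2\Big)^{1/2}\,,\qquad F_\lambda(u)=\big(\mathcal N_\lambda(u),\Theta(\mu_{\lambda,u})\big)\,.$$
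Both maps are continuous, jointly with $\lambda$. For $\Phi_\lambda$, note that it depends only on $(\sigma,t_0)$, and that it is the Euclidean norm of $(\sqrt{t_i}\,U_{y_i})_i\in H^{k+1}$.

\begin{prop}\label{PropLevels}
Let $(k,\lambda)$ be admissible.
\begin{itemize}
\item[(i)] $S_\lambda\circ\Phi_\lambda\le(k+1+o(1))\,e(\lambda)$ on $K$, and $S_\lambda\circ\Phi_\lambda\le(k+o(1))\,e(\lambda)$ on $\partial K$. Moreover $\mathcal N_\lambda\circ\Phi_\lambda>0$ where $|\sigma|+t_0=T$.
\item[(ii)] If $F_\lambda(u)=0$, then $S_\lambda(u)\ge(k+1-o(1))\,e(\lambda)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $u=\Phi_\lambda(\sigma,t_0)\ne0$ and $t=\sum_{i=0}^kt_i$, and let $j$ be the number of nonzero $t_i$'s. Pointwise,
$$|\nabla u|^2\le\sum t_i|\nabla U_{y_i}|^2\,,\qquad u^p\ge\sum t_i^{p/2}U_{y_i}^p\,.$$
By \eqref{Bubble} and convexity,
$$\|u\|_\lambda^2\le(1+C\varrho^2)\,t\,b_\lambda\,,\qquad\int u^p\ge(1-C\varrho^2)\,j^{1-\frac p2}\,t^{\frac p2}\,b_\lambda\,.$$
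Maximizing the resulting bound over $t$, we find $S_\lambda(u)\le(1+C\varrho^2)\,j\,e(\lambda)$. Here $j\le k+1$, and $j\le k$ if $t_0=0$. If $t=T$, the same inequalities give $\int u^p\ge p\|u\|_\lambda^2$, so that $S_\lambda(u)\le0$ and $\mathcal N_\lambda(u)>0$. We conclude with \eqref{Scales}.

(ii) By \eqref{Nonzero} and Lemma \ref{LemMom}, $\mu_{\lambda,u}$ is not carried by $k$ balls of radius $2\varrho$. So its density is positive at $k+1$ points whose mutual distances are at least $2\varrho$. The balls of radius $\varrho$ around these points are disjoint, whence $\int u_+^p>(k+1)\beta_\lambda$. Since $\mathcal N_\lambda(u)=0$, we have $S_\lambda(u)=\kappa\int u_+^p$, and \eqref{Scales} gives the claim.
\end{proof}

The next proposition is the linking property.

\begin{prop}\label{PropLink}
Let $(k,\lambda)$ be admissible.
\begin{itemize}
\item[(i)] Every continuous map $K\to\R^n$ which equals $F_\lambda\circ\Phi_\lambda$ on $\partial K$ has a zero.
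\item[(ii)] Let $I=[\lambda/2,2\lambda]$ and assume that $(k,\lambda/2)$ is admissible. Every continuous map $I\times K\to\R\times\R^n$ which equals
$$(s,\xi)\mapsto\big(s-\lambda,F_\lambda(\Phi_s(\xi))\big)$$
on $(\partial I\times K)\cup(I\times\partial K)$ has a zero.
\end{itemize}
\end{prop}

\begin{proof}
As in \cite{BC,DM}, we use a fundamental class modulo $2$. Let $K^{\rm reg}$ be the set of points of $K\setminus\partial K$ where $\sigma$ has exactly $k$ atoms. It is an open subset of $K$ and an $n$-manifold. Its complement in $K\setminus\partial K$ has dimension at most $(k-1)(d+1)+1\le n-2$. In Alexander-Spanier cohomology with coefficients in $\Z_2$, the exact sequence for compact supports therefore gives
$$H^n(K,\partial K)=H^n_c(K\setminus\partial K)\cong H^n_c(K^{\rm reg})\,.$$
Given $G:(K,\partial K)\to(\R^n,\R^n\setminus\{0\})$, pull back the generator of $H^n(\R^n,\R^n\setminus\{0\})$ and evaluate it on the fundamental class of $K^{\rm reg}$. This defines a degree in $\Z_2$. It is invariant under homotopies without zeros on $\partial K$, and it vanishes if $G$ has no zero. If all zeros of $G$ lie in $K^{\rm reg}$ and are nondegenerate, it is the parity of their number. The same construction applies to $I\times K$.

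Consider the model map
$$G_0(\sigma,t_0)=\Big(|\sigma|+t_0-1\,,\ \Theta\big(\iota_*(\sigma+t_0\delta_{y_0})\big)\Big)\,.$$
For $k=0$ its only zero is $t_0=1$. Let $k\ge1$. At a zero, $\sigma$ charges the preimage of the support of each $\zeta_j$, so it has exactly one atom $y_j$ in each of them. The equations then force
$$\pi(\iota(y_j))=z_j\,,\qquad t_j=\frac1{2k}\,,\qquad t_0=\frac12\,.$$
The number of zeros is the $k$-th power of the number of sheets, which is odd. Near a zero, use $t_0$, $t_j$ and $x_j=\pi(\iota(y_j))$ as coordinates. The components of $G_0$ are
$$\sum_{i=0}^kt_i-1\,,\qquad t_j(x_j-z_j)\,,\qquad t_j-\frac1{2k}\sum_{i=0}^kt_i\,,$$
so the zero is nondegenerate. Thus $G_0$ has degree $1$.

We claim that $G_\tau=\tau F_\lambda\circ\Phi_\lambda+(1-\tau)G_0$ has no zero on $\partial K$ for $\tau\in[0,1]$. Where $|\sigma|+t_0=T$, its first component is positive by Proposition \ref{PropLevels}. Where $t_0=0$, let $u=\Phi_\lambda(\sigma,0)$. The remaining components are $\Theta(\mu)$, with
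$$\mu=\tau\mu_{\lambda,u}+(1-\tau)\iota_*\sigma\,.$$
This measure is carried by the $k$ balls $B_{2\varrho}(\iota(y_i))$. At a zero we would have $\mu=0$, by Lemma \ref{LemMom}. If $\tau<1$, this gives $\sigma=0$ and $u=0$, and the first component equals $-1$. If $\tau=1$, the first component is negative by \eqref{Nonzero}. The claim follows, and so does (i).

For (ii), use the linear homotopy to $(s-\lambda,G_0(\xi))$, which has degree $1$. A zero on the boundary would have $s=\lambda$ and $\xi\in\partial K$, which the claim excludes.
\end{proof}

\section{Blow-up analysis at large frequency}
If $u$ solves \eqref{Eq} and $\chi$ is Lipschitz, testing with $\chi^2u$ gives
\begin{equation}\label{Loc}
\lambda\int u^2\chi^2\le\|\chi u\|_\lambda^2=\int u^p\chi^2+\int u^2|\nabla\chi|^2\,.
\end{equation}
The two results of this section are variants of those in \cite{EP,PV}. We include short proofs in our setting.

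\begin{prop}\label{PropIndex}
There is $C$ such that, if $u$ solves \eqref{Eq} with $\lambda\ge C$ and the Morse index of $S_\lambda$ at $u$ is at most $q$, then $S_\lambda(u)\le Cq\lambda^{1-\theta}$.
\end{prop}

\begin{proof}
By \eqref{Loc},
\begin{align*}
S_\lambda''(u)[\chi u,\chi u]&=\int u^2|\nabla\chi|^2-(p-2)\int u^p\chi^2\\
&\le(p-1)\int u^2|\nabla\chi|^2-(p-2)\lambda\int u^2\chi^2\,.
\end{align*}
Let $r=\ell_0\lambda^{-1/2}$, with $\ell_0$ to be chosen, and let $\chi_x=(1-d_g(x,\cdot)/r)_+$. Let $\mathcal B$ be the set of $x\in\hat M$ for which the last expression is negative when $\chi=\chi_x$. Functions with disjoint supports are orthogonal for $S''_\lambda(u)$. So $\mathcal B$ does not contain $q+1$ points at mutual distances greater than $2r$, and its volume is at most $Cqr^N$.

For $x\notin\mathcal B$ we have $\lambda\int u^2\chi_x^2\le C\int u^2|\nabla\chi_x|^2$, and for $x\in\mathcal B$ we use $\int u^2\chi_x^2\le Cr^N\|u\|_\infty^2$. Integrating over $x\in\hat M$, we get, for small $r$,
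$$\lambda r^N\int u^2\le Cr^{N-2}\int u^2+Cq\lambda r^{2N}\|u\|_\infty^2\,,$$
with $C$ independent of $\ell_0$. We fix $\ell_0$ so large that the first term on the right can be absorbed. By Lemma \ref{LemSup}, we obtain $\int u^2\le Cq\lambda^{-\theta}$. Finally, by the same lemma,
$$S_\lambda(u)=\kappa\int u^p\le C\lambda\int u^2\le Cq\lambda^{1-\theta}\,.\qedhere$$
\end{proof}

\begin{prop}\label{PropQuant}
Let $p=p_c$. Let $u_i$ solve \eqref{Eq} with $\lambda_i\to\infty$ and $\int u_i^2\le C$. Then, along a subsequence, there is an integer $j$ such that
$$\int u_i^2\to jm_*\,,\qquad\frac{2S_{\lambda_i}(u_i)}{\lambda_i}\to jm_*\,.$$
\end{prop}

\begin{proof}
In the metric $\lambda_ig$, the function $w_i=\lambda_i^{-1/(p-2)}u_i$ solves
$$\Delta w_i+(1+V/\lambda_i)w_i=w_i^{p-1}\,.$$
Since $\theta=0$, its mass in this metric is $\int u_i^2$. By Lemma \ref{LemSup} and elliptic estimates, $(w_i)$ is bounded in $C^1$, and by the equation it is bounded in $H^1$.

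A ball of fixed radius around a point of $\{w_i^{p-2}\ge1/4\}$ thus carries a definite amount of mass. Along a subsequence, we can therefore choose finitely many sequences $x_{1,i},\dots,x_{j,i}$ in this set, with diverging mutual distances, such that the whole set stays at bounded distance from them.

Around each of these sequences, $w_i$ converges locally to a nonzero nonnegative $H^1$ solution of $\Delta w+w=w^{p-1}$, either in $\R^N$ or in a half-space with zero boundary values. The second case is impossible by Esteban and Lions \cite{EL}, so the limit is a translate of $Q$.

For $\ell_0$ large, let $\chi$ vanish on the balls of radius $\ell_0$ around these points, and equal $1$ outside the balls of radius $\ell_0+1$, with $|\nabla\chi|\le1$. After rescaling, \eqref{Loc} gives
$$\frac34\int w_i^2\chi^2\le\int w_i^2|\nabla\chi|^2\,.$$
The right-hand side tends to $0$ as $i\to\infty$ and then $\ell_0\to\infty$. As $w_i$ is bounded, we deduce that $\int w_i^2\to jm_*$ and $\int w_i^p\to j\int Q^p$. The conclusion follows from \eqref{Defe}.
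\end{proof}

\section{The truncated functional}
Fix $m>0$, and let $\eta$ be given by Lemma \ref{LemSup}. Choose a smooth function $\ell:\R\to[\eta,\infty)$ with
$$0\le\ell'\le1\,,\qquad\ell(s)=\eta\ \text{ for }s\le0\,,\qquad\ell(s)=s\ \text{ for }s\ge2\eta\,.$$
For $\Lambda>2\eta$, choose a smooth concave function $\omega_\Lambda$ with
$$\omega_\Lambda(s)=\frac{ms}2\ \text{ for }s\le\Lambda\,,\qquad\omega_\Lambda'(s)=-1\ \text{ for }s\ge\Lambda+1\,.$$
Then $\omega_\Lambda(s)\le ms/2$ everywhere, and $|\omega_\Lambda(s)-ms/2|\le m+1$ for $s\le\Lambda+1$. On $X=\R\times H$ we define
$$\LL_\Lambda(s,u)=S_{\ell(s)}(u)-\omega_\Lambda(s)\,.$$

\begin{lem}\label{LemTrunc}
The functional $\LL_\Lambda$ is of class $C^2$, has Fredholm Hessian and satisfies the Palais-Smale condition. Each critical point $(s,u)$ is of one of the following types:
\begin{itemize}
\item[(a)] $2\eta<s\le\Lambda$, $u$ solves \eqref{Eq}-\eqref{Mass} with $\lambda=s$, and $\LL_\Lambda(s,u)=E(u)$;
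\item[(b)] $\Lambda<s<\Lambda+1$, $\int u^2\le m$, and $u$ is either $0$ or a solution of \eqref{Eq} with $\lambda=s$.
\end{itemize}
The Morse index of $S_s$ at $u$ is at most that of $\LL_\Lambda$ at $(s,u)$.
\end{lem}

\begin{proof}
Since $2<p<2^*$, the functional is $C^2$ and its Hessian is a compact perturbation of an isomorphism. We have
$$\partial_s\LL_\Lambda=\frac{\ell'(s)}2\int u^2-\omega_\Lambda'(s)\,.$$
This equals $-m/2$ for $s\le0$, and is at least $1$ for $s\ge\Lambda+1$. So a Palais-Smale sequence eventually has $s\in(0,\Lambda+1)$, where the norms $\|\cdot\|_{\ell(s)}$ are uniformly equivalent. The identity
$$S_\lambda(u)-\frac1pS_\lambda'(u)u=\kappa\|u\|_\lambda^2$$
then bounds the sequence in $H$, and the compactness of $H\subset L^p$ gives a convergent subsequence.

At a critical point, $S'_{\ell(s)}(u)=0$ and $\ell'(s)\int u^2=2\omega_\Lambda'(s)$. If $s\le2\eta$, then $u$ would solve \eqref{Eq} with frequency at most $2\eta$ and mass at least $m$, contrary to Lemma \ref{LemSup}. The alternative follows. For the last statement, restrict the Hessian to $\{0\}\times H$.
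\end{proof}

The parameter spaces $K$ and $I\times K$ are compact metric spaces of finite dimension. They therefore embed in some $\R^q$, with $q$ depending only on $k$ and $d$, and Theorem \ref{ThmLS} can be applied to them. It remains to exclude critical points of type (b).

\section*{Conclusion of the proofs of Theorems \ref{Main1} and \ref{Main2}}
\begin{proof}[Proof of Theorem \ref{Main1}]
Here $\theta\in(0,1)$. By \eqref{Defe}, for every real $\nu>0$,
\begin{equation}\label{Legendre}
\max_{s>0}\left(\nu\,e(s)-\frac{ms}2\right)=A\nu^{1/\theta}\,,\quad\text{attained only at }s=\left(\frac{\nu m_*}m\right)^{1/\theta}.
\end{equation}
Let $k$ be large, and let $\lambda=((k+1)m_*/m)^{1/\theta}$ and $I=[\lambda/2,2\lambda]$. Since $\theta<\theta'$, the pair $(k,s)$ is admissible for all $s\in I$. Below, $o(1)$ tends to $0$ as $k\to\infty$, independently of $\Lambda>2\lambda$. We take
$$D=I\times K\,,\qquad D_0=(\partial I\times K)\cup(I\times\partial K)\,,\qquad\gamma_0(s,\xi)=(s,\Phi_s(\xi))\,,$$
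and we call $c$ the corresponding minmax value of $\LL_\Lambda$.

By Proposition \ref{PropLevels}(i) and \eqref{Legendre},
$$\LL_\Lambda\circ\gamma_0\le A(k+1+o(1))^{1/\theta}\ \text{ on }D\,,\qquad\LL_\Lambda\circ\gamma_0\le A(k+o(1))^{1/\theta}\ \text{ on }I\times\partial K\,.$$
On $\partial I\times K$ we have $s=t\lambda$ with $t\in\{\frac12,2\}$, and
$$\LL_\Lambda\circ\gamma_0\le\frac{m\lambda}2\left(\frac{t^{1-\theta}}{1-\theta}-t+o(1)\right).$$
The function $t\mapsto\frac{t^{1-\theta}}{1-\theta}-t$ has a strict maximum at $t=1$, and the value there corresponds to $A(k+1)^{1/\theta}$. So the right-hand side is less than $Ak^{1/\theta}$ for large $k$.

Let $\gamma$ be any competitor. We apply Proposition \ref{PropLink}(ii) to the composition of $\gamma$ with $(s,u)\mapsto(s-\lambda,F_\lambda(u))$. It shows that $\gamma(D)$ contains a point $(\lambda,u)$ with $F_\lambda(u)=0$. Since $e(\lambda)=\frac A\theta(k+1)^{1/\theta-1}$, Proposition \ref{PropLevels}(ii) gives
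$$\LL_\Lambda(\lambda,u)\ge A(k+1)^{1/\theta}-o(1)\,e(\lambda)=A(k+1+o(1))^{1/\theta}\,.$$
We have proved that
$$c=A(k+1+o(1))^{1/\theta}>\max_{D_0}\LL_\Lambda\circ\gamma_0\,.$$

Now fix $k$. By Theorem \ref{ThmLS}, $\LL_\Lambda$ has a critical point $(s,u)$ at level $c>0$, with Morse index at most $q$, where $q$ does not depend on $\Lambda$. If it were of type (b), Proposition \ref{PropIndex} would give
$$0<c\le Cq(\Lambda+1)^{1-\theta}-\frac{m\Lambda}2+m+1\,,$$
which is false for large $\Lambda$ because $\theta>0$. So, for large $\Lambda$, the function $u$ solves \eqref{Eq}-\eqref{Mass} and $E(u)=c$. Renaming $k+1$ as $k$, we obtain \eqref{Levels}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Here $e(\lambda)=m_*\lambda/2$. Let $k\ge0$ be the integer with $km_*<m<(k+1)m_*$. By Proposition \ref{PropLevels}(ii), there is $\bar\lambda\ge2\eta$ such that, for all $s\ge\bar\lambda$, the pair $(k,s)$ is admissible and $F_s(u)=0$ implies $S_s(u)\ge ms/2$. Define a continuous map on $X$ by
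$$\tilde F(s,u)=\Big(\mathcal N_{\ell(s)}(u)\,,\ \Theta\big(\mu_{\max\{s,\bar\lambda\},u}\big)\Big)\,.$$
At a zero of $\tilde F$ with $s\ge\bar\lambda$, we have $\LL_\Lambda\ge0$. At a zero with $s\le\bar\lambda$, we have $S_{\ell(s)}(u)=\kappa\int u_+^p\ge0$. In both cases $\LL_\Lambda\ge-m\bar\lambda/2$.

Since $km_*<m$, Proposition \ref{PropLevels}(i) allows us to fix $\lambda>\bar\lambda$ such that
$$S_\lambda\circ\Phi_\lambda-\frac{m\lambda}2<-\frac{m\bar\lambda}2\quad\text{on }\partial K\,.$$
Take $\Lambda>\lambda$, $D=K$, $D_0=\partial K$ and $\gamma_0=(\lambda,\Phi_\lambda)$. By Proposition \ref{PropLink}(i), every competitor meets the zero set of $\tilde F$. Hence the minmax value $c_\Lambda$ satisfies
$$\max_{D_0}\LL_\Lambda\circ\gamma_0<-\frac{m\bar\lambda}2\le c_\Lambda\le\max_KS_\lambda\circ\Phi_\lambda\,.$$
In particular it is bounded independently of $\Lambda$.

Theorem \ref{ThmLS} gives a critical point $(s_\Lambda,u_\Lambda)$ at level $c_\Lambda$. Suppose that it is of type (b) along a sequence $\Lambda\to\infty$. Then $\int u_\Lambda^2\le m$ and
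$$S_{s_\Lambda}(u_\Lambda)=\frac{ms_\Lambda}2+O(1)\,.$$
Thus $u_\Lambda\ne0$, and Proposition \ref{PropQuant} gives $m\in m_*\N$, a contradiction. So \eqref{Eq}-\eqref{Mass} has a solution.

By Lemma \ref{LemSup} and Proposition \ref{PropQuant}, the frequencies of all solutions of mass $m$ lie in a compact subset of $(0,\infty)$, and these solutions are uniformly bounded. Their compactness in $C^2$ follows from elliptic estimates and the maximum principle.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
In case (a), $(T_N)$ holds with $Y=M$ and with $\pi$ collapsing the complement of a ball. In case (b), pick a point $z$ in a bounded component of $\R^N\setminus\overline\Omega$. Then $(T_{N-1})$ holds with $\pi(x)=(x-z)/|x-z|$ and with $Y$ the boundary of that component, pushed slightly into $\Omega$. In case (c), a primitive class of $H^1(M;\Z)$ is represented by a smooth map $\pi:M\to S^1$ which has degree one on some interior loop, so $(T_1)$ holds.
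\end{proof}

\end{document}
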